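\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Rigid Flat Connections and Middle Convolution on the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that Katz's theorem on rigid local systems fails in
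two variables. We write down a flat connection of rank four, with
constant residues along nine lines in $\PP^2$, whose monodromy is
irreducible, finite, physically rigid and cohomologically rigid. For
very general lines we prove that it cannot be brought to rank one by
middle convolutions and rank one twists, even when arbitrary birational
changes of coordinates are allowed between the steps. Moreover, no
countable list of singular loci is enough to generate all rigid local
systems on the plane. The proof introduces an invariant with values in
$\Z/2$ which is preserved by all these operations. In our example it
counts nine families of K3 surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

A local system on a punctured projective line is called rigid if it is
determined by its local monodromies. Katz \cite{Ka} proved that an
irreducible local system is rigid exactly when it can be brought to
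rank one by two operations: addition, which is tensor product with a
local system of rank one, and middle convolution. Dettweiler and Reiter
\cite{DR1,DR2} translated the algorithm into linear algebra and applied
it to Fuchsian systems. Arinkin \cite{Ar} proved a version for
irregular connections.

Haraoka \cite{Ha1} extended middle convolution to flat connections in
several variables with logarithmic poles along a hyperplane
arrangement. This theory has been developed further by Haraoka
\cite{Ha2}, Oshima \cite{Os1,Os2} and Hiroe \cite{Hi}, and rigidity in
two variables was studied by Haraoka and Kikukawa \cite{HK}. Matsubara-Heo
and Oshima \cite{MO} construct families of hypergeometric systems in two
variables from the trivial equation by convolving in several
directions.

What has been missing in several variables is the converse, which is the
substance of Katz's theorem: does every irreducible rigid system on the
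complement of an arrangement come from rank one? We know of no earlier
counterexample, and of no invariant able to detect one. The difficulty
is that a convolution in one direction changes the index of rigidity in
the other directions, and that a reduction might raise the rank for a
long time before lowering it. In this paper we answer the question in
the negative. Our example has the following features.

\begin{itemize}
\item It has two variables, which is the least possible number. It has
rank four and finite monodromy (Proposition \ref{prop:rigid}).

\item It is rigid both in the physical and in the cohomological sense
(Proposition \ref{prop:rigid}).

\item It cannot be reduced to rank one, even if we allow twists
ramified along arbitrary curves, arbitrary complex exponents, and all
Cremona transformations (Theorem \ref{thm:main}).

\item It cannot be reduced to any local system whose singular locus is
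defined over $\overline{\Q}$. This excludes, for instance, all systems
of KZ type on $M_{0,5}$ (Theorem \ref{thm:main}).
\end{itemize}

We now fix the terminology. Varieties are complex, and local systems are
local systems of finite dimensional complex vector spaces. A
\emph{germ} on an irreducible variety is a local system on a dense
Zariski open subset. Two germs are identified if they are isomorphic on
a smaller such subset. For a subfield $k\subset\C$, a germ on $\A^2$ has
\emph{singular locus over $k$} if it is represented by a local system on
an open subset defined over $k$. No condition is put on its monodromy
matrices.

\begin{defi}\label{def:ops}
The elementary operations on a germ $F$ on $\A^2$, with coordinates
$x,y$, are the following.
\begin{itemize}
\item[$(A)$] $F\mapsto F\otimes L$, where $L$ is any germ of rank one.
\item[$(B)$] $F\mapsto g^*F$, where $g$ is any birational automorphism
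of $\A^2$.
\item[$(C)$] $F\mapsto \MC_\lambda(F)$, the middle convolution in the
variable $x$, where $\lambda\in\C^*\setminus\{1\}$ (Section
\ref{sec:mc}).
\end{itemize}
We write $F\rightsquigarrow F'$ if $F'$ is obtained from $F$ by finitely
many of these operations.
\end{defi}

Combining $(B)$ and $(C)$ gives middle convolution along any pencil of
lines. The germs in a chain need not be irreducible, and their singular
curves are arbitrary.

Here is the example. Let $X,Y,Z$ be homogeneous coordinates on $\PP^2$,
let $l_1,l_2$ be linear forms, and put
\[
f_1=Y^2-Z^2,\quad f_2=Z^2-X^2,\quad f_3=X^2-Y^2,\quad l_3=-l_1-l_2 .
\]
The curve $f_1f_2f_3=0$ is the braid arrangement of six lines, and
$l_1l_2l_3=0$ consists of three concurrent lines. Let $S_0\subset\C^6$
be the open set of those $s=(l_1,l_2)$ for which these two curves meet
in $18$ distinct points. Let $U_s$ be the complement of the nine lines.
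With $\omega=e^{2\pi\sqrt{-1}/3}$, set
\begin{equation}\label{eq:conn}
A_j=\frac14\begin{pmatrix}0&\omega^j\\ \omega^{-j}&0\end{pmatrix},
\qquad
\Omega_s=\sum_{j=1}^3 (A_j\otimes 1)\frac{df_j}{f_j}
        +\sum_{j=1}^3 (1\otimes A_j)\frac{dl_j}{l_j}.
\end{equation}
Then $d-\Omega_s$ is a flat connection on $U_s\times(\C^2\otimes\C^2)$.
Denote its local system of solutions by $V_s$. We also regard $V_s$ as a
germ on the chart $Z\neq0$.

\begin{thm}\label{thm:main}
$(1)$ For every $s\in S_0$ the local system $V_s$ is irreducible of rank
four and has finite monodromy. It is physically rigid and
cohomologically rigid.

$(2)$ Suppose the six coordinates of $s$ are algebraically independent
over a subfield $k\subset\C$. If $F$ is a germ with singular locus over
$k$, then neither $V_s\rightsquigarrow F$ nor $F\rightsquigarrow V_s$.
In particular $V_s$ cannot be reduced to, or obtained from, a germ of
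rank one.
\end{thm}

The last assertion follows by taking $k=\Q$, since every germ of rank
one is related to the constant germ by $(A)$.

The idea of the proof is as follows. We let the arrangement move over a
base $S$, and consider the compactly supported cohomology of $\End F$ on
the plane as a virtual local system on $S$. A Plancherel formula shows
that an elementary operation changes this class only by contributions
from curves and points. We then show that a certain orthogonal local
system $T$ of rank six always occurs an even number of times in such
contributions. For $V_s$ it occurs an odd number of times.

Two earlier ideas enter here. Our Plancherel formula is a version, in a
Grothendieck ring, of the Fourier transform argument by which Katz
\cite[Chapter 3]{Ka} shows that middle convolution preserves the index
of rigidity. Taking cohomology modulo what curves can contribute follows
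the pattern of the irrationality proof of Clemens and Griffiths
\cite{CG}.

Section 2 collects the results we use, and Section 3 proves rigidity.
The invariant is defined in Section 4. It is shown to be preserved by
convolution in Section 5 and is computed in Section 6. The proof of
Theorem \ref{thm:main} is completed in Section 7.

\section{Preliminaries}

\subsection{Middle convolution}\label{sec:mc}

For $\lambda\in\C^*$ let $K_\lambda$ be the rank one local system on
$\Gm$ with monodromy $\lambda$. We write $K_\lambda(f)$ for its pullback
by a function $f$, so that
$K_\lambda(fg)=K_\lambda(f)\otimes K_\lambda(g)$.

Let $C$ be a smooth connected noncompact curve and $N$ a local system on
$C$. Let $H^1_!(C,N)$ be the image of $H^1_c(C,N)\to H^1(C,N)$. It does
not change when further points are removed from $C$. If $\gamma_p$ is
the local monodromy at the puncture $p$, there is an exact sequence
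\begin{equation}\label{eq:par}
0\to H^0(C,N)\to\bigoplus_p N^{\gamma_p}\to H^1_c(C,N)\to H^1_!(C,N)\to0 .
\end{equation}
Poincar\'e duality gives a perfect pairing between $H^1_!(C,N)$ and
$H^1_!(C,N^\vee)$. So a nondegenerate symmetric form on $N$ induces a
nondegenerate alternating form on $H^1_!(C,N)$.

Let $B$ be a smooth irreducible variety and $F$ a germ on
$\A^1\times B$. After shrinking $B$, we may represent $F$ on the
complement of a closed subset $D$ which is finite \'etale over $B$. For
$\lambda\neq1$, the middle convolution is the local system on
$(\A^1\times B)\setminus D$ with stalks
\[
\MC_\lambda(F)_{(x,b)}=
H^1_!\bigl(\A^1_t\setminus(D_b\cup\{x\}),\;F_b\otimes K_\lambda(x-t)\bigr).
\]
As a germ it does not depend on the choice of $D$, and its formation
commutes with base change on $B$. For $B$ a point this is Katz's
operation \cite[Chapter 2]{Ka}. Operation $(C)$ is the case $B=\A^1_y$.
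The relation with the additive operation on residue matrices, which
holds under conditions on the exponents, is explained in
\cite{DR2,Ha2}. We work only with local systems.

\subsection{Grothendieck rings of constructible sheaves}

For a variety $W$ let $R(W)$ be the Grothendieck ring of algebraically
constructible sheaves of complex vector spaces. It is additively
generated by local systems on smooth locally closed subvarieties,
extended by zero. A morphism $f:W\to B$ gives maps $f^*$ and
\[
f_![F]=\sum_i(-1)^i[R^if_!F].
\]
They satisfy base change and the projection formula; see \cite{Di}. We
also write $\int_{W/B}$ for $f_!$. Dualizing local systems stratum by
stratum defines a ring involution $a\mapsto a^\vee$ of $R(W)$, which
commutes with pullback.

The next lemma is a form of a theorem of Laumon \cite{La}. We include the
proof in our setting.

\begin{lem}\label{lem:dual}
For $f:W\to B$ and $a\in R(W)$ we have $f_!(a^\vee)=(f_!a)^\vee$.
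\end{lem}

\begin{proof}
After stratifying, we may assume that $f$ is a composite of a closed
immersion and projections $\A^1\times B\to B$. For an immersion the
claim is clear, so consider a projection. By base change and noetherian
induction, it is enough to check the identity on a dense open subset of
an irreducible $B$. We may then assume that $a$ is a local system $M$,
either on a finite \'etale cover $D\subset \A^1\times B$ of $B$, or on
the complement of such a cover. The first case is clear.

In the second case, Poincar\'e duality gives
$f_![M^\vee]=[Rf_*M]^\vee$. The difference $[Rf_*M]-[Rf_!M]$ is the
class of the cohomology of small circles around the punctures. For each
circle, $H^0$ and $H^1$ are the kernel and cokernel of $\gamma_p-1$.
This endomorphism commutes with the monodromy along the base, so its
kernel and cokernel have the same class. Hence the difference is zero.
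\end{proof}

\subsection{Two results on plane curves}

\begin{thm}[Oka--Sakamoto \cite{OS}]\label{thm:OS}
Let $C_1,C_2\subset\C^2$ be curves of degrees $d_1,d_2$ which meet in
$d_1d_2$ distinct points. Then the inclusions induce an isomorphism
\[
\pi_1(\C^2\setminus(C_1\cup C_2))\cong
\pi_1(\C^2\setminus C_1)\times\pi_1(\C^2\setminus C_2).
\]
\end{thm}

Let $U$ be the complement of $r$ lines in $\PP^2$, no three of them
concurrent, with $r\geq2$ even. Let $\eta$ be the rank one local system
on $U$ with monodromy $-1$ around every line. The boundary has normal
crossings and $\eta$ is ramified along each component, so
$H^*_c(U,\eta)=H^*(U,\eta)$. As $U$ is affine, this cohomology is
concentrated in degree two, and
\begin{equation}\label{eq:dim}
\dim H^2_c(U,\eta)=\chi(U)=\binom{r-2}{2}.
\end{equation}
It carries a nondegenerate symmetric form. For $r=6$ it has dimension
six, and it is the anti-invariant part of $H^2$ of the K3 surface
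obtained by resolving the double plane branched along the lines.

\begin{thm}[Matsumoto--Sasaki--Yoshida \cite{MSY}]\label{thm:MSY}
As the six lines vary among all configurations in general position, the
monodromy group on $H^2_c(U,\eta)$ is an arithmetic subgroup of
$O(2,4)$. In particular, by Borel's density theorem, its Zariski closure
contains $SO_6(\C)$.
\end{thm}

\section{A Rigid Connection on Nine Lines}

Let
\[
P=\{[u_1:u_2:u_3]\mid u_1+u_2+u_3=0,\ u_1u_2u_3\neq0\}.
\]
This is a line with three punctures, and
$\pi_1(P)=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\rangle$.
Since $A_1+A_2+A_3=0$, the form $\sum A_j\,du_j/u_j$ defines a
connection on $P$. Let $Q$ be its local system of solutions.

Each $A_j$ has eigenvalues $\pm1/4$, so each $\gamma_j$ acts with square
$-1$. The relations $\gamma_1^2=\gamma_2^2=(\gamma_1\gamma_2)^2=-1$ are
those of the quaternions. Therefore
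\begin{equation}\label{eq:quat}
\C[\pi_1(P)]/(\gamma_1^2+1,\ \gamma_2^2+1,\ \gamma_3^2+1)\cong M_2(\C),
\end{equation}
and $Q$ is the simple module of this algebra. Its monodromy group is the
quaternion group of order eight. Hence
\begin{equation}\label{eq:endQ}
\End Q\cong\C\oplus\bigoplus_{i<j}K_{-1}(u_i/u_j).
\end{equation}

The pencils $h_1=[f_1:f_2:f_3]$ and $h_2=[l_1:l_2:l_3]$ map $U_s$ to
$P$. The connection \eqref{eq:conn} is the tensor product of the two
pullbacks. Thus it is flat, and $V_s=h_1^*Q\otimes h_2^*Q$.

The arrangement has five triple points: the four base points of $h_1$
and the base point of $h_2$. Blowing them up gives a compactification of
$U_s$ whose boundary has normal crossings. The boundary consists of nine
lines and five exceptional curves. By a \emph{meridian} we mean a small
loop around one of these fourteen curves.

A local system $V$ on $U_s$ is \emph{physically rigid} if every local
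system in which each meridian has the same conjugacy class as in $V$ is
isomorphic to $V$. It is \emph{cohomologically rigid} if no nonzero
class in $H^1(\pi_1(U_s),\End V)$ restricts to zero on the cyclic group
generated by every meridian; compare \cite{Ka,EG}.

\begin{prop}\label{prop:rigid}
For $s\in S_0$, the local system $V_s$ is irreducible with finite
monodromy. It is physically rigid and cohomologically rigid.
\end{prop}

\begin{proof}
Let $U^+$ be the blown-up plane with only the nine lines removed. The
maps $h_1,h_2$ extend to $U^+$. We claim that they induce an isomorphism
\begin{equation}\label{eq:pi1}
\pi_1(U^+)\cong\pi_1(P)\times\pi_1(P).
\end{equation}

Let $U_1$ and $U_2$ be the complements in $\PP^2$ of the six lines and
of the three lines. Let $U_i^+$ be obtained by blowing up the base
points of $h_i$ and removing the corresponding lines. Then
$h_i:U_i^+\to P$ is a $\PP^1$-bundle, so $\pi_1(U_i^+)=\pi_1(P)$. For a
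general line $L$, Theorem \ref{thm:OS} gives
\[
\pi_1(U_s\setminus L)=\pi_1(U_1\setminus L)\times\pi_1(U_2\setminus L).
\]
To obtain $\pi_1(U^+)$ we kill a loop $(m_1,m_2)$ around $L$ and the
five exceptional meridians. Four of these lie in the first factor. The
fifth lies in the second factor and is conjugate to $m_2^{-1}$, because
the three lines are concurrent. So $m_1$ and $m_2$ are killed
separately, and the quotient is $\pi_1(U_1^+)\times\pi_1(U_2^+)$. This
proves \eqref{eq:pi1}.

Under \eqref{eq:pi1} the meridians of the nine lines become conjugates
of the elements $(\gamma_j,1)$ and $(1,\gamma_j)$, and all of these
elements occur. Consider the quotient of $\C[\pi_1(U_s)]$ by the
relations that the exceptional meridians equal $1$ and the other
meridians have square $-1$. By \eqref{eq:quat} it is
$M_2(\C)\otimes M_2(\C)=M_4(\C)$, and $V_s$ is its simple module. This
gives irreducibility and physical rigidity. The monodromy group is a
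quotient of a product of two quaternion groups, so it is finite.

Finally, a class which vanishes on every meridian defines a deformation
of $V_s$ over $\C[\varepsilon]/(\varepsilon^2)$ in which each meridian
stays in its conjugacy class. The same relations then hold, so this is a
deformation of a module over $M_4(\C)$. It is therefore trivial.
\end{proof}

\section{A Parity Invariant}

In this section and the next, $S$ is a smooth irreducible variety.

\begin{defi}
A test system on $S$ is a germ $T$ of rank six, with a nondegenerate
symmetric form, such that the Zariski closure of its monodromy contains
$SO(T)$.
\end{defi}

Fix a test system $T$. Let $M$ be a germ on $S$, and let $M^{ss}$ be its
semisimplification. Let $G$ be the identity component of the Zariski
closure of the monodromy on $M^{ss}\oplus T$. It is a connected
reductive group which maps onto $SO(T)$. So $T$ is an irreducible
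self-dual $G$-module. Define
\[
\varphi(M)=\dim\Hom_G(T,M^{ss}) \pmod 2 .
\]
This is the parity of the multiplicity of $T$ in $M^{ss}$, after
restriction to any sufficiently small subgroup of finite index of the
fundamental group. It is additive in exact sequences. By restriction to
dense open subsets it defines a homomorphism $\varphi:R(S)\to\Z/2$.

Suppose $S'\to S$ is dominant, with $S'$ smooth and irreducible. The
image of its fundamental group has finite index, also after shrinking.
So $T$ pulls back to a test system, and $\varphi$ is unchanged by
pullback. We use such base changes freely.

\begin{lem}\label{lem:phi}
Let $M$ be a germ on $S$.
\begin{itemize}
\item[$(1)$] $\varphi(M^\vee)=\varphi(M)$.
\item[$(2)$] $\varphi(M\otimes M^\vee)=0$.
\item[$(3)$] $\varphi(M)=0$ if $M$ has a nondegenerate alternating form.
\item[$(4)$] $\varphi(M)=0$ if $M$ has rank less than six.
\end{itemize}
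\end{lem}

\begin{proof}
Part $(1)$ holds because $T$ is self-dual, and $(4)$ is clear.

For $(2)$ we may assume that $M$ is semisimple. Write $M=\bigoplus M_i$
as a sum of irreducible $G$-modules. For $i\neq j$, the modules
$M_i\otimes M_j^\vee$ and $M_j\otimes M_i^\vee$ are dual, so they
contain $T$ equally often. A surjection of connected reductive groups
maps the center onto the center. Since $-1\in SO_6$, some central
element of $G$ acts on $T$ as $-1$. By Schur's lemma this element acts
trivially on $M_i\otimes M_i^\vee$. So $M_i\otimes M_i^\vee$ does not
contain $T$, and $(2)$ follows.

For $(3)$, suppose first that $M$ has an isotropic irreducible subsystem
$N$. Then $[M]=[N]+[N^\vee]+[N^\perp/N]$, and we conclude by $(1)$ and
induction on the rank. Otherwise every irreducible subsystem is
nondegenerate, so $M$ is semisimple. The symmetric form on $T$ and the
alternating form on $M$ then give a nondegenerate alternating form on
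$\Hom_G(T,M)$. Thus this space has even dimension.
\end{proof}

For any morphism $W\to S$ and $a\in R(W)$ put
\begin{equation}\label{eq:I}
I(a)=\varphi\Bigl(\int_{W/S}a\,a^\vee\Bigr)\in\Z/2 .
\end{equation}
Although \eqref{eq:I} is quadratic in $a$, the map $I$ is
\emph{additive}. Indeed, by Lemma \ref{lem:dual} the cross terms in
$I(a+b)$ are $\varphi(c)+\varphi(c^\vee)$ with $c=\int_{W/S}ab^\vee$,
and they cancel by Lemma \ref{lem:phi}(1).

The next lemma says that $I$ does not see curves.

\begin{lem}\label{lem:curve}
Suppose the general fiber of $C\to S$ has dimension at most one.

$(1)$ $I(a)=0$ for every $a\in R(C)$.

$(2)$ $\varphi(\int_{C/S}\eta)=0$ for every local system $\eta$ of rank
one on $C$ with trivial square.
\end{lem}

\begin{proof}
Both expressions are additive over stratifications of $C$, and $I$ is
additive in $a$. So we must show that $\varphi(\int_{C/S}N)=0$, where
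$N=\eta$ or $N=\End M$ for a local system $M$ on $C$. In both cases $N$
has a nondegenerate symmetric form.

After a dominant base change and further stratification there are two
cases. If $C=S$, we apply Lemma \ref{lem:phi}(2) or (4). Otherwise $C$
is the complement of a nonempty finite set of disjoint sections in a
smooth projective family of connected curves. Shrinking $S$, we may
assume that the sections have trivial normal bundles. By \eqref{eq:par},
applied in the family,
\[
\int_{C/S}N=[H^0]+[H^2_c]-[H^1_!]-\sum_p[N^{\gamma_p}].
\]
The first two terms are dual to each other, and $H^1_!$ has a
nondegenerate alternating form. By Lemma \ref{lem:phi}(1) and (3), it
remains to show that $\varphi(N^{\gamma_p})=0$. For $N=\eta$ this
follows from Lemma \ref{lem:phi}(4).

Let $N=\End M$. A punctured tubular neighborhood of the section $p$ is
homotopy equivalent to the product of $S$ with a circle. So $M$ gives a
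representation $M_p$ of $\pi_1(S)$ which commutes with
$\gamma=\gamma_p$, and $N^{\gamma}=\End_\gamma(M_p)$. As a module over
$\C[\gamma]$ write
\[
M_p=\bigoplus_\alpha E_\alpha\otimes J_\alpha ,
\]
where the $J_\alpha$ are pairwise non-isomorphic Jordan blocks. The
centralizer of $\gamma$ has the Levi factor $\prod GL(E_\alpha)$. The
group $\pi_1(S)$ maps to the centralizer, and hence acts on each
$E_\alpha$ through the reductive quotient. Composition factors of a
module over the centralizer can be computed on the Levi factor.
Therefore
\[
[\End_\gamma(M_p)]=\sum_{\alpha,\beta}d_{\alpha\beta}\,
[E_\alpha^\vee\otimes E_\beta],\qquad
d_{\alpha\beta}=\dim\Hom_\gamma(J_\alpha,J_\beta).
\]
The number $d_{\alpha\beta}$ is the size of the smaller block if the
eigenvalues agree, and is zero otherwise. So it is symmetric in $\alpha$
and $\beta$. Lemma \ref{lem:phi}(1) and (2) now give
$\varphi(N^\gamma)=0$.
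\end{proof}

\begin{prop}\label{prop:AB}
For $a\in R(\A^2\times S)$, the value $I(a)$ depends only on the
restriction of $a$ to a dense open subset. Thus $I(\cF)$ is defined for
every germ $\cF$ on $\A^2\times S$. It is unchanged by tensor product
with a germ of rank one, and by birational automorphisms over $S$.
\end{prop}

\begin{proof}
A proper closed subset of $\A^2\times S$ has general fibers of dimension
at most one. So the first assertion follows from additivity and Lemma
\ref{lem:curve}(1). A twist of rank one does not change $\End\cF$. A
birational automorphism is an isomorphism between two dense open
subsets.
\end{proof}

\section{Invariance under Middle Convolution}

Put $B=\A^1_y\times S$ and $W=\A^1_x\times B$, and let $\pi:W\to B$ be
the projection. Fix $\lambda\neq1$. Let $\kappa\in R(\A^1)$ be the class
of $K_\lambda$ extended by zero. For $a\in R(W)$ define
$a*\kappa\in R(W)$ by
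\[
(a*\kappa)(x)=\int_t a(t)\,\kappa(x-t).
\]
Here arguments denote pullbacks, the integral is $f_!$ for the
projection which forgets $t$, and the point of $B$ is omitted from the
notation.

\begin{lem}[Plancherel formula]\label{lem:planch}
In $R(B)$ we have
\[
\pi_!\bigl((a*\kappa)(a*\kappa)^\vee\bigr)
=\pi_!(a\,a^\vee)-(\pi_!a)(\pi_!a)^\vee .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:dual}, base change and the projection formula, the
left side equals
\[
\int_{t,t'}a(t)\,a^\vee(t')\,J(t,t'),\qquad
J(t,t')=\int_x\kappa(x-t)\,\kappa^\vee(x-t').
\]
On the diagonal $t=t'$, the class $J$ is the constant $\chi_c(\Gm)=0$.
Off the diagonal we substitute $u=(x-t)/(x-t')$. This identifies
$\A^1\setminus\{t,t'\}$ with $\Gm\setminus\{1\}$, and the integrand with
$K_\lambda(u)$. So there $J$ is the constant
$\chi_c(\Gm\setminus\{1\},K_\lambda)=-1$. Hence $J=\delta-1$, where
$\delta$ is the constant sheaf on the diagonal. Substituting, and using
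Lemma \ref{lem:dual} once more, gives the formula.
\end{proof}

\begin{lem}\label{lem:mc}
Let $\cF$ be a germ on $W$. There are classes $a\in R(W)$ and
$e\in R(B)$ such that, on a dense open subset of $W$,
\[
a=[\cF],\qquad [\MC_\lambda(\cF)]=-a*\kappa-\pi^*e .
\]
\end{lem}

\begin{proof}
Restrict to a dense open subset of $B$ over which $\cF$ is a local
system on the complement of a finite \'etale cover $D$. Let $a_0$ be its
class, extended by zero. Let $a_1$ be the class of the local system on
$D$ whose stalk at $z$ is $\cF^{\gamma_z}$. Put $a=a_0+a_1$.

For $x\notin D_b$ we apply \eqref{eq:par} to
$N=\cF_b\otimes K_\lambda(x-t)$. The local monodromy at $t=x$ is the
scalar $\lambda\neq1$. So $H^0$, $H^2_c$ and $N^{\gamma_x}$ vanish.
Letting $(x,b)$ vary, we get
\[
[\MC_\lambda(\cF)]=[H^1_c]-\Bigl[\bigoplus_{z\in D_b}N^{\gamma_z}\Bigr]
-[N^{\gamma_\infty}].
\]
The first term is $-a_0*\kappa$. Since
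$N^{\gamma_z}=\cF^{\gamma_z}\otimes K_\lambda(x-z)$, the class of the
direct sum is $a_1*\kappa$. Finally,
$K_\lambda(x-t)=K_\lambda(-t)\otimes K_\lambda(1-x/t)$, and the last
factor is canonically trivial near $t=\infty$. So $N^{\gamma_\infty}$ is
pulled back from $B$. We take for $e$ the corresponding class.
\end{proof}

\begin{thm}\label{thm:inv}
For every germ $\cF$ on $\A^2\times S$ and every $\lambda\neq1$ we have
$I(\MC_\lambda(\cF))=I(\cF)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:mc}, Proposition \ref{prop:AB} and additivity,
\[
I(\MC_\lambda(\cF))=I(a*\kappa)+I(\pi^*e).
\]
The fibers of $B\to S$ are curves, so $I$ vanishes on $R(B)$ by Lemma
\ref{lem:curve}(1). Since $\pi_!1=1$, the projection formula gives
$I(\pi^*e)=I(e)=0$. Integrating Lemma \ref{lem:planch} along $B\to S$
gives
\[
I(a*\kappa)=I(a)-I(\pi_!a)=I(a)=I(\cF).\qedhere
\]
\end{proof}

\section{Nine Families of K3 Surfaces}

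The sets $U_s$ form an open subset $\cU\subset\PP^2\times S_0$. The
$V_s$ are the restrictions of the local system
$\cV=h_1^*Q\otimes h_2^*Q$ on $\cU$. We regard $\cV$ as a germ on
$\A^2\times S_0$.

\begin{prop}\label{prop:value}
There is a test system $T$ on $S_0$ for which $I(\cV)=1$.
\end{prop}

\begin{proof}
By \eqref{eq:endQ}, $\End\cV$ is the sum of the sixteen local systems
$\eta=K_{-1}(f)\otimes K_{-1}(l)$, where
\[
f\in\{1,\ f_1/f_2,\ f_1/f_3,\ f_2/f_3\},\qquad
l\in\{1,\ l_1/l_2,\ l_1/l_3,\ l_2/l_3\}.
\]
Each $\eta$ extends to the complement $\cU_\eta\subset\PP^2\times S_0$
of the lines along which it is ramified. Passing from $\cU_\eta$ to a
dense open subset removes a family of curves and points. So by Lemma
\ref{lem:curve}(2), for any test system,
\[
I(\cV)=\sum_\eta\varphi\Bigl(\int_{\cU_\eta/S_0}\eta\Bigr).
\]

The local system $\eta$ is ramified along four lines if $f\neq1$, and
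along two further lines if $l\neq1$. By the definition of $S_0$, no
three of these lines are concurrent. The trivial $\eta$ contributes the
cohomology of $\PP^2$, which has rank three. By \eqref{eq:dim}, an
$\eta$ with two or four branch lines contributes a local system of rank
zero or one. All these terms vanish by Lemma \ref{lem:phi}(4).

There remain the nine $\eta$ with $f\neq1$ and $l\neq1$. For these,
$\int_{\cU_\eta/S_0}\eta$ is the class of a local system $T_\eta$ of
rank six. Four of the branch lines are fixed, and the other two are
general. Any four lines in general position are projectively equivalent
to the fixed ones. So $S_0$ dominates the moduli space of six lines, and
the image of its fundamental group has finite index. The choice of an
equation for the sextic only twists the monodromy by signs. Hence each
$T_\eta$ is a test system, by Theorem \ref{thm:MSY}.

Call $T_\eta$ and $T_{\eta'}$ equivalent if they become isomorphic on a
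subgroup of finite index of $\pi_1(S_0)$. Since nine is odd, some
equivalence class has an odd number of members. Choose $T$ in this
class. Each $T_\eta$ remains irreducible on every subgroup of finite
index. So $\varphi(T_\eta)=1$ if $T_\eta$ is equivalent to $T$, and
$\varphi(T_\eta)=0$ otherwise. Therefore $I(\cV)=1$.
\end{proof}

\section{Proof of the Main Theorem}

Part $(1)$ of Theorem \ref{thm:main} is Proposition \ref{prop:rigid}.
For part $(2)$ we may replace $k$ by its algebraic closure in $\C$. We
first explain how a chain of operations on a single fiber is spread over
a base.

\medskip
\noindent{\bf Spreading out.} Let $F_0,F_1,\dots,F_r$ be a chain of
elementary operations. The first homology of the complement of an affine
plane curve is free on the loops around its components. So each germ of
rank one used in the chain is a product of local systems $K_\mu(f)$,
with $f$ a polynomial.

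Let $\Lambda\subset\C$ be a finitely generated $k$-algebra containing
the coordinates of $s$, the coefficients of these polynomials, and the
coefficients of the birational maps in the chain and of their inverses.
Let $S$ be the complex variety obtained from
$\operatorname{Spec}\Lambda$ by extension of scalars. It is irreducible,
because $k$ is algebraically closed. The inclusion $\Lambda\subset\C$ is
a point $\sigma\in S$ which lies in every nonempty open subset defined
over $k$. We may therefore shrink $S$ over $k$ whenever we wish.

In particular we may assume that $S$ is smooth and maps to $S_0$, with
$\sigma\mapsto s$. This map is dominant, since the coordinates of $s$
are algebraically independent over $k$. We pull back $\cV$, and the test
system $T$ of Proposition \ref{prop:value}, to $S$. Then we still have
$I(\cV)=1$.

Suppose $F_0$ is the restriction to the fiber over $\sigma$ of a local
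system $\cF_0$, which lives on an open subset of $\A^2\times S$ defined
over $k$. Apply the same operations in the family, keeping the complex
numbers $\mu$ and $\lambda$ fixed. At each step the open subset, and the
cover $D$ of Section \ref{sec:mc}, can be chosen over $k$. All three
operations commute with restriction to the fiber over $\sigma$. So we
obtain a local system $\cF_r$, on an open subset defined over $k$, which
restricts to $F_r$. By Proposition \ref{prop:AB} and Theorem
\ref{thm:inv},
\begin{equation}\label{eq:chain}
I(\cF_r)=I(\cF_0).
\end{equation}

\begin{lem}\label{lem:const}
Let $\cF$ be a local system on a dense open subset of $\A^2\times S$
defined over $k$. If its restriction $F$ to the fiber over $\sigma$ has
singular locus over $k$, then $I(\cF)=0$.
\end{lem}

\begin{proof}
Suppose $F$ extends to the open set $U\subset\A^2$, defined over $k$. We
may assume that $\cF$ lives on an open subset of $U\times S$, and that
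every divisor $H$ in its complement dominates $S$.

The points of $H$ at which $H\to S$ is smooth, and which lie on no other
component of the complement, form a dense open subset defined over $k$.
Its image in $S$ contains $\sigma$. So a loop around $H$ can be chosen
inside the fiber over $\sigma$, where it is a small loop around a curve
in $U$. Hence $\cF$ has trivial monodromy around $H$. Since $U\times S$
is smooth, $\cF$ extends to $U\times S$.

An irreducible representation of $\pi_1(U)\times\pi_1(S)$ is an external
tensor product $M\boxtimes E$. By Lemma \ref{lem:phi}(2),
\[
I(M\boxtimes E)=\chi_c(U,\End M)\,\varphi(E\otimes E^\vee)=0 .
\]
The lemma follows by additivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose $V_s\rightsquigarrow F$, where $F$ has singular locus over $k$.
Take $\cF_0=\cV$. Then $I(\cF_0)=1$, while $I(\cF_r)=0$ by Lemma
\ref{lem:const}. This contradicts \eqref{eq:chain}.

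Suppose instead that $F\rightsquigarrow V_s$. Take for $\cF_0$ the
pullback of $F$ to $\A^2\times S$. Then $I(\cF_0)=0$ by Lemma
\ref{lem:const}. Choose an open subset, defined over $k$, on which both
$\cF_r$ and $\cV$ are local systems. After shrinking $S$ over $k$, it is
a topological fiber bundle over $S$ with connected fibers.

On the fiber over $\sigma$ both local systems are isomorphic to $V_s$,
which is irreducible. By Schur's lemma, the fiberwise homomorphisms from
$\cV$ to $\cF_r$ form a local system of rank one on $S$, and $\cF_r$ is
the twist of $\cV$ by it. Hence $I(\cF_r)=I(\cV)=1$. This again
contradicts \eqref{eq:chain}.
\end{proof}

\begin{cor}
$(1)$ Given countably many plane curves, there is an irreducible rigid
local system on the complement of nine lines which can be neither
reduced to nor obtained from a local system on the complement of one of
these curves.

$(2)$ There is a family of irreducible rigid local systems $V_s$, of the
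cardinality of the continuum, in which no member is obtained from
another by elementary operations.
\end{cor}

\begin{proof}
For $(1)$, the curves are defined over a countable field $k$. Choose $s$
with coordinates algebraically independent over $k$. For $(2)$, divide a
transcendence basis of $\C$ over $\Q$ into sextuples. If $s$ and $s'$
are two of them, apply Theorem \ref{thm:main} with $k=\Q(s')$ and
$F=V_{s'}$.
\end{proof}

\section{Conclusions}

In one variable, rigidity is the only obstruction to reducing an
irreducible local system to rank one, and it is measured by the first
cohomology of $\End F$. In two variables the second cohomology gives a
further obstruction. Our example is a tensor product of two pullbacks of
a hypergeometric system. So a list of operations which generates all
rigid systems on line arrangements from rank one must contain something
beyond $(A)$, $(B)$ and $(C)$. Tensor product is a natural candidate.

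Our proof uses the moduli of the arrangement in an essential way, and it
leaves several questions open. Is there a similar example on an
arrangement defined over $\overline{\Q}$? Is there one on $M_{0,5}$,
that is, among the systems of KZ type in two variables? There one would
have to replace the monodromy of $S$ by a Galois group.

We have also allowed only operations within the plane. Can $V_s$ be
reduced to rank one after adding further variables? Lemma
\ref{lem:curve} has no analogue for surfaces, as Proposition
\ref{prop:value} shows, so this question needs a different invariant.

\end{document}
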